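\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Dist}{{\rm Dist}}
\newcommand{\Forb}{{\rm Forb}}
\newcommand{\chib}{\chi_B}
\newcommand{\comp}{\overline}
\newcommand{\proofend}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A short proof of the bounds on the editing distance of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The editing distance from a graph $G$ to a class of graphs counts the
edge-additions and edge-deletions required to bring $G$ into the class.
Axenovich, K\'ezdy and Martin showed that if $H$ has {\it binary chromatic
number} $k+1$, then some $n$-vertex graph is at distance at least
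$(1-o(1))n^2/(4k)$ from the graphs with no induced $H$, and that this is tight
when $H$ is self-complementary. We give a short elementary proof. It uses no
regularity lemma, graph limits or containers; their place is taken by a single
extremal choice of a set of pairs. The resulting error term is
$O(n^{2-\gamma})$, where $\gamma>0$ depends only on $H$.
\end{abstract}

\section{Introduction}
\label{intro}

Much of extremal graph theory concerns the cost of avoiding a fixed graph $H$.
The theorems of Tur\'an~\cite{T} and of Erd\H{o}s and Stone~\cite{ES} show that,
to destroy all copies of $H$ in a large complete graph, one has to delete about
a $1/(\chi(H)-1)$ fraction of the edges.

Axenovich, K\'ezdy and Martin~\cite{AKM} studied the corresponding question for
induced copies, where edges may be added as well as deleted. Let $\Forb(H)$ be
the class of graphs with no induced copy of $H$. The {\bf editing distance}
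from a graph $G$ to this class is
$$ \Dist(G,\Forb(H))=\min\{|E(G)\triangle E(G')| :
   G'\in\Forb(H),\ V(G')=V(G)\}, $$
and $\Dist(n,\Forb(H))$ is its largest value over graphs $G$ of order $n$. In
this problem the chromatic number gives way to an invariant that goes back to
Pr\"omel and Steger~\cite{PS}. A {\bf coclique} is an independent set, and the
parts of a partition may be empty.

\begin{definition}
The {\bf binary chromatic number} $\chib(H)$ is the smallest $\ell$ for which
$V(H)$ splits into $c$ cliques and $\ell-c$ cocliques for each of
$c=0,1,\ldots,\ell$.
\end{definition}

Throughout, $H$ has at least two vertices, so that $\chib(H)\geq 2$. Our aim is
a simple proof of the main theorem of~\cite{AKM}. We obtain it in the following
form, in which the error term $o(n^2)$ of~\cite{AKM} is made explicit.

\begin{theorem}
\label{tLB}
Let $\chib(H)=k+1$. There is a $\gamma=\gamma(H)>0$ such that, for all
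sufficiently large $n$,
$$ \Dist(n,\Forb(H))>\frac{n^2}{4k}-2n^{2-\gamma}=(1-o(1))\frac{n^2}{4k}. $$
\end{theorem}

We also prove the two results that accompany it in~\cite{AKM}. Say that
$c\in\{0,\ldots,k\}$ is an {\bf obstruction} if $V(H)$ does not split into $c$
cliques and $k-c$ cocliques. Since $\chib(H)=k+1$, an obstruction exists. Write
$c_{\min}$ and $c_{\max}$ for the smallest and the largest.

\begin{theorem}
\label{tUB}
Let $\chib(H)=k+1$. If $c_{\min}\leq k/2\leq c_{\max}$, then
\begin{equation}
\label{UB1}
   \Dist(n,\Forb(H))\leq\frac{1}{2k}\binom{n}{2}.
\end{equation}
In all cases, every obstruction $c$ satisfies
\begin{equation}
\label{UB2}
   \Dist(n,\Forb(H))\leq\frac{1}{k+2\sqrt{c(k-c)}}\binom{n}{2}
   \leq\frac1k\binom{n}{2}.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor}
For a self-complementary graph $H$ with $\chib(H)=k+1$,
$$ \Dist(n,\Forb(H))=(1+o(1))\frac{n^2}{4k}. $$
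\end{corollary}

The difficulty lies in the lower bound. Its proof in~\cite{AKM} rests on
Szemer\'edi's Regularity Lemma~\cite{Sz} and on an induced embedding lemma
from~\cite{PS}. Alon and Stav~\cite{AS2} extended the bound to all hereditary
properties. The general theory developed in~\cite{AS1,BM} is also built on
regular partitions, and Lov\'asz and Szegedy~\cite{LS2} gave an approach
through graph limits. Another route is offered by hypergraph
containers~\cite{BMS,ST}, which were used in~\cite{ST,FOU} for the related
problem of counting the graphs in $\Forb(H)$. Each of these approaches begins
with a general structure theorem for large graphs or hypergraphs.

Our argument is direct. Suppose that a random graph $G$ has been edited into
$G'$. We choose a set $W$ of pairs so as to maximize the number of edits in
$W$, minus slightly less than $|W|/2$, minus a charge for the number of
rectangles used to describe $W$. Then at least about half of $W$ has been
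edited. Outside $W$, no large piece of a rectangle has been edited enough to
erase either its edges or its nonedges. This lets us correct copies of $H$, one
pair at a time, as long as their mistakes lie outside $W$. If $W$ covers
noticeably less than a $1/k$ fraction of the pairs, then there are many such
copies to start from, and $G'$ contains an induced $H$.

Several of the ideas have earlier sources. Collecting rectangles until none
brings a gain is the idea of the cut decomposition of Frieze and
Kannan~\cite{FK}; here a linear score replaces their quadratic potential, and
$G'$ is not approximated. Treating one pair at a time while the other vertices
are fixed comes from the usual proof of the counting lemma~\cite{LS1}. Carenini
and Seth~\cite{CS} recently combined these two techniques to estimate editing
distances by sampling. Our near-copies are copies of $H$ in a two-colored
multigraph in the sense of~\cite{MT,ST}. Lemma~\ref{many} is the
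supersaturation argument of Erd\H{o}s and Simonovits~\cite{ESi}, followed by
Ramsey's theorem as in~\cite{BT,FOU}. The use of a random graph for the lower
bound, and of a random coloring for the upper bound, is taken from~\cite{AKM}.

Section~\ref{defs} sets up the notation and states the steps of the argument.
The proofs are in Section~\ref{proofs}, apart from one union bound that is left
to the Appendix.

\section{Definitions and preliminary results}
\label{defs}

Fix $H$ with $h$ vertices and $\chib(H)=k+1$, and put $r=\binom h2$. Let $V$ be
a set of $n$ vertices. We identify a graph on $V$ with its edge set, so $|U|$
is the number of edges of $U$, and $\comp{U}$ is the set of pairs not in $U$.
The complete multipartite graph with $k+1$ parts of size $t$ is written
$K_{k+1}^t$. Besides convexity, we use only the following classical results.

\begin{fact}
\label{classical}
\mbox{}
\begin{enumerate}
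\item {\rm (Tur\'an~\cite{T})} A graph of order $m$ with no $K_{k+1}$ has at
most $(1-1/k)m^2/2$ edges.
\item {\rm (Ramsey~\cite{R})} There is a $t=t(h)$ such that every graph of
order $t$ has a clique or a coclique of order $h$.
\item {\rm (Chernoff's bound, see~\cite{Ho})} If $B$ counts the heads in
$N\geq1$ independent tosses of a fair coin and $a>0$, then
$\Pr(|B-N/2|>a)\leq 2\exp(-2a^2/N)$.
\end{enumerate}
\end{fact}

\begin{definition}
A {\bf rectangle} is a set of unordered pairs of the form
$$ [X,Y]=\{xy : x\in X,\ y\in Y,\ x\neq y\}, $$
where $X,Y\subseteq V$ need not be disjoint. A graph $G$ on $V$ is
{\bf balanced} if, for every $j\geq 0$ and every union $W$ of $j$ rectangles,
$$ \bigl|\,|G\cap W|-|W|/2\,\bigr|\leq jn^{3/2}. $$
\end{definition}

\begin{definition}
Let $G'$ and $U$ be graphs on $V$ and let $m\geq 2$ be an integer. We call $G'$
{\bf $m$-mixed on $U$} if, for every rectangle $R$, the set $S=R\cap U$
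contains at least $|S|/m-3n^{7/4}$ edges of $G'$ and at least
$|S|/m-3n^{7/4}$ nonedges of $G'$.
\end{definition}

The next statement is the extremal choice described in the Introduction.

\begin{theorem}
\label{choice}
Let $G$ and $G'$ be graphs on $V$, with $G$ balanced, and let $m\geq2$ be an
integer. There is a graph $W$ on $V$ such that
$|G\triangle G'|\geq(1/2-1/m)|W|$ and $G'$ is $m$-mixed on $\comp{W}$.
\end{theorem}

To see that $W$ is large when $G'\in\Forb(H)$, we count the following objects
in two ways.

\begin{definition}
Let $G'$ and $U$ be graphs on $V$ and let $\phi:V(H)\to V$ be injective. A pair
$ab$ of vertices of $H$ is {\bf right} if
$$ ab\in E(H)\iff\phi(a)\phi(b)\in G', $$
and {\bf wrong} otherwise. The map $\phi$ is a {\bf near-copy} of $H$ in
$(G',U)$ if it sends every wrong pair into $U$.
\end{definition}

\begin{lemma}
\label{few}
If $G'\in\Forb(H)$ is $m$-mixed on $U$, then $(G',U)$ has at most
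$3(2m+1)^{r}n^{h-1/4}$ near-copies of $H$.
\end{lemma}

\begin{lemma}
\label{many}
With $t$ as in Fact~\ref{classical}, put $s=(k+1)t$ and $C=(k+2)t^{k+1}$. If
$m\geq 2$ is an integer and $|U|\geq(1-1/k+2/m)n^2/2$, then, for any $G'$,
there are at least $s^{-h}(m^{-C}-s^2/n)\,n^h$ near-copies of $H$ in $(G',U)$.
\end{lemma}

Finally, we need a balanced graph to start from. The Appendix shows that a
random one will do.

\begin{lemma}
\label{random}
For every $n\geq 1$ there is a balanced graph on $n$ vertices.
\end{lemma}

\section{The proofs}
\label{proofs}

\subsection{Proof of Theorem~\ref{choice}}

Let $D=G\triangle G'$. Choose $j\geq0$ and a union $W$ of $j$ rectangles so as
to maximize the score
$$ |D\cap W|-\left(\frac12-\frac1m\right)|W|-jn^{7/4}. $$
The empty union scores $0$, and the score is negative whenever $j>n^{1/4}/2$.
So the maximum exists and is nonnegative. It follows that $j\leq n^{1/4}/2$ and
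$|D|\geq(1/2-1/m)|W|$.

Let $R$ be a rectangle and $S=R\setminus W$. The union $W\cup R$ of $j+1$
rectangles does not score more than $W$, so
$$ |D\cap S|\leq\left(\frac12-\frac1m\right)|S|+n^{7/4}. $$
Since $G$ is balanced, subtracting the estimate for $W$ from that for $W\cup R$
gives
$$ \bigl|\,|G\cap S|-|S|/2\,\bigr|\leq(2j+1)n^{3/2}\leq 2n^{7/4}. $$
Hence at least $|S|/2-2n^{7/4}-|D\cap S|\geq|S|/m-3n^{7/4}$ edges of $G$ in $S$
remain edges in $G'$. The same holds for nonedges. \proofend

\subsection{Proof of Lemma~\ref{few}}

List the pairs of vertices of $H$ as $e_1,\ldots,e_r$, and let $A_i$ be the set
of near-copies in which $e_1,\ldots,e_i$ are right. Thus $A_0$ contains all
near-copies, and $A_r=\emptyset$ because $G'\in\Forb(H)$.

Let $e_i=ab$, fix an injection $\psi:V(H)\setminus\{a,b\}\to V$, and consider
its extensions $a\mapsto x$, $b\mapsto y$. On the pairs other than $ab$,
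membership in $A_{i-1}$ and membership in $A_i$ impose the same conditions, and
none of these conditions involves both $x$ and $y$. So there are sets
$X,Y\subseteq V$, possibly empty, such that an extension is injective and meets
these conditions exactly when $x\in X$, $y\in Y$ and $x\neq y$. Put
$S=[X,Y]\cap U$.

In an extension that belongs to $A_{i-1}\setminus A_i$ the pair $ab$ is wrong,
so $xy\in S$. There are therefore at most $2|S|$ such extensions. On the other
hand, each pair of $S$ whose adjacency in $G'$ matches that of $ab$ in $H$
yields an extension in $A_i$. As $G'$ is $m$-mixed on $U$, there are at least
$|S|/m-3n^{7/4}$ of these. Comparing the two counts and summing over the at
most $n^{h-2}$ choices of $\psi$, we get
$$ |A_{i-1}|-|A_i|\leq 2m\left(|A_i|+3n^{h-1/4}\right). $$
So the numbers $N_i=|A_i|+3n^{h-1/4}$ satisfy $N_{i-1}\leq(2m+1)N_i$, and
$|A_0|\leq(2m+1)^rN_r=3(2m+1)^rn^{h-1/4}$. \proofend

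\subsection{Proof of Lemma~\ref{many}}

For a graph $F$, let $\pi(F)$ be the probability that a uniformly random map
$V(F)\to V$ sends every edge of $F$ to an edge of $U$. By assumption,
$1-1/k+2/m\leq\pi(K_2)\leq 1$.

Choose $v_1,\ldots,v_m\in V$ uniformly and independently, and join two indices
$i,j$ when $v_iv_j\in U$. The expected number of edges in this graph of order
$m$ is
$$ \pi(K_2)\binom m2\geq\left(1-\frac1k\right)\frac{m^2}{2}+\frac m2. $$
It never has more than $m^2/2$ edges, so it exceeds Tur\'an's bound, and
contains a $K_{k+1}$, with probability at least $1/m$. A union bound over the
sets of $k+1$ indices gives $\pi(K_{k+1})\geq m^{-(k+2)}$.

Suppose that $F'$ arises from $F$ by replacing a vertex $v$ with $t$ pairwise
nonadjacent copies of it. Let $Z$ be the probability of the event defining
$\pi(F)$, conditioned on the images of all vertices but $v$. By convexity,
$\pi(F')=\mathbb{E}[Z^t]\geq(\mathbb{E}Z)^t=\pi(F)^t$. Applying this to each
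vertex of $K_{k+1}$ in turn gives $\pi(K_{k+1}^t)\geq m^{-C}$. A random map on
$s$ vertices fails to be injective with probability at most $s^2/n$. So there
are at least $(m^{-C}-s^2/n)n^s$ embeddings of $K_{k+1}^t$ in $U$ as a
subgraph.

Take one such embedding. By Ramsey's theorem, each of its $k+1$ parts contains
$h$ vertices that form a clique or a coclique of $G'$. Say we obtain $c$
cliques and $k+1-c$ cocliques. Since $\chib(H)=k+1$, we can split $V(H)$ into
$c$ cliques and $k+1-c$ cocliques and map them injectively into the
corresponding sets. Pairs within a part are right, and all other pairs are sent
into $U$. Thus the image of each embedding contains a near-copy. A given
near-copy lies in the image of at most $s^hn^{s-h}$ embeddings, and the bound
follows. \proofend

\subsection{Proof of Theorem~\ref{tLB}}

Put $\gamma=1/(5(C+r))$ and $m=\lceil n^{\gamma}\rceil$. Let $G$ be a balanced
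graph on $V$, let $G'\in\Forb(H)$ be any graph on $V$, and take $W$ from
Theorem~\ref{choice}. If $|\comp{W}|\geq(1-1/k+2/m)n^2/2$, then
Lemmas~\ref{few} and~\ref{many}, with $U=\comp{W}$, give
$$ m^{-C}\leq s^2/n+3s^h(2m+1)^rn^{-1/4}. $$
This says that $1=O(m^{C+r}n^{-1/4})=O(n^{-1/20})$, with constants depending
only on $H$, which is false for large $n$. Hence $|W|>n^2/(2k)-n^2/m-n/2$, and
$$ |G\triangle G'|\geq\frac{|W|}{2}-\frac{n^2}{2m}
   >\frac{n^2}{4k}-\frac{n^2}{m}-\frac n4
   \geq\frac{n^2}{4k}-2n^{2-\gamma}. $$
\proofend

\subsection{Proof of Theorem~\ref{tUB}}

We use the random coloring of~\cite{AKM}, with explicit probabilities that make
an optimization unnecessary. Let $G$ have $n$ vertices and $d\binom n2$ edges,
let $c$ be an obstruction, and let $p,q\geq0$ satisfy $cp+(k-c)q=1$. Place the
vertices independently into $k$ classes, choosing each of the first $c$ with
probability $p$ and each of the rest with probability $q$. Turn the first $c$
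classes into cliques and the rest into cocliques. The new graph is in
$\Forb(H)$ because $c$ is an obstruction. Taking the expected number of edits,
\begin{equation}
\label{cost}
   \Dist(G,\Forb(H))\leq\left((1-d)cp^2+d(k-c)q^2\right)\binom n2.
\end{equation}

For (\ref{UB1}), take $p=q=1/k$. The coefficient of $\binom n2$ in (\ref{cost})
becomes
$$ \frac1{2k}+\frac{(1-2d)(c-k/2)}{k^2}. $$
This is at most $1/(2k)$ if we use $c=c_{\min}$ when $d\leq1/2$ and
$c=c_{\max}$ when $d>1/2$.

For (\ref{UB2}), put $\sigma=\sqrt c+\sqrt{k-c}$ and take $p=1/(\sigma\sqrt c)$
and $q=1/(\sigma\sqrt{k-c})$, except that $p=0$ if $c=0$ and $q=0$ if $c=k$.
Then $cp+(k-c)q=1$, and both $cp^2$ and $(k-c)q^2$ are at most
$1/\sigma^2=1/(k+2\sqrt{c(k-c)})$. \proofend

\subsection{Proof of Corollary~\ref{cor}}

Complementation exchanges cliques and cocliques, so $c$ is an obstruction for a
self-complementary graph exactly when $k-c$ is. Hence
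$c_{\min}\leq k/2\leq c_{\max}$, and (\ref{UB1}) matches Theorem~\ref{tLB}.
\proofend

\bigskip
\noindent
{\bf Conclusions}

\medskip
Lemmas~\ref{many} and~\ref{random} are routine, and a proof by weak regularity
or by containers would use versions of both. Those methods are also
quantitative, so the error term is not the main point. The saving is that the
structure theorem, together with the embedding or counting lemma that goes with
it, is replaced by the two short arguments for Theorem~\ref{choice} and
Lemma~\ref{few}. There is no partition of $V$, no reduced graph, no energy
increment and no hierarchy of constants. The only parameter is $m$.

The same proof gives the lower bound of Alon and Stav~\cite{AS2} for a
hereditary property $\cal P$. Suppose that, for each $c=0,\ldots,k+1$, some
graph $H_c\notin{\cal P}$ splits into $c$ cliques and $k+1-c$ cocliques. By
enlarging a part, we may assume that all the $H_c$ have the same order $h$. The
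proof of Lemma~\ref{many} then bounds from below the total number of
near-copies of $H_0,\ldots,H_{k+1}$. Lemma~\ref{few}, whose proof does not
involve $\chib$, applies to each $H_c$ when $G'\in{\cal P}$. The extra factor
of $k+2$ does not affect the proof of Theorem~\ref{tLB}.

\section{Appendix: Random graph}

We prove Lemma~\ref{random}. Let $G$ contain each pair of $V$ independently
with probability $1/2$. The condition for being balanced is trivial when
$W=\emptyset$. For $j\geq1$ there are at most $4^{jn}$ unions $W$ of $j$
rectangles, and each has at most $n^2/2$ pairs. By Chernoff's bound, any one of
them satisfies
$$ \Pr\left(\bigl|\,|G\cap W|-|W|/2\,\bigr|>jn^{3/2}\right)
   \leq 2e^{-4j^2n}\leq 2e^{-4jn}. $$
Since $4e^{-4}<1/10$, the probability that $G$ is not balanced is at most
$$ 2\sum_{j\geq1}\left(4e^{-4}\right)^{jn}<3\cdot10^{-n}<1. $$
\proofend

\end{document}
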